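\documentclass[a4paper,USenglish,cleveref]{lipics-v2021}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\fr}{\mathrm{frac}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\NP}{\ensuremath{\mathsf{NP}}}

\title{Approximation Thresholds for Trees and Tours Through Small Groups}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\hideLIPIcs
\nolinenumbers

\begin{document}
\maketitle

\begin{abstract}
In the \emph{generalized} minimum spanning tree and traveling salesman problems, one must choose a vertex from each of several groups and connect the chosen vertices as cheaply as possible. When groups have at most $q$ vertices, algorithms with ratios $2q$ and $3q/2$ have been known for over twenty years. Both lose a factor $q$ when choosing and a second factor when connecting, while the known lower bound of $q-\varepsilon$ explains only the first loss.

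We prove that the two losses do multiply. For every fixed $q\ge2$ and $\varepsilon>0$, the metric generalized minimum spanning tree problem is \NP-hard to approximate within $2q-1-\varepsilon$, so the ratio $2q$ is optimal up to an additive $1$. The generalized traveling salesman problem is \NP-hard to approximate within $4q/3-\varepsilon$. This holds already on series-parallel graphs, where we give a matching algorithm. On general graphs, $4q/3$ is the exact threshold for estimating the optimum if the $4/3$ conjecture on the subtour relaxation is true. Our reductions start from the recent Unique Games Theorem.

For the group Steiner tree problem we improve the ratio from $2q$ to $q\ln4+\varepsilon$ and the lower bound to $8q/7-\varepsilon$. Hence, unless $\mathsf P=\NP$, connecting \emph{at least} one vertex per group is strictly easier to approximate than connecting \emph{exactly} one.
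\end{abstract}

\section{Introduction}

Classical network design problems prescribe the vertices that have to be connected. In many applications, however, each requirement can be met at one of a few alternative places. A backbone needs one gateway in each local network, and a courier can run an errand at any of the shops that offer it. The planner must then decide both where to go and how to get there.

Formally, we are given a connected undirected graph $G=(V,E)$ with non-negative rational edge lengths $c$, and \emph{groups} $R_1,\dots,R_k\subseteq V$, each having at most $q$ vertices. We study three problems.
\begin{itemize}
\item In the \emph{generalized minimum spanning tree} problem (GMST)~\cite{MLT}, $G$ is complete, $c$ obeys the triangle inequality, and the groups partition $V$. We look for a shortest tree containing \emph{exactly} one vertex of each group.
\item In the \emph{generalized traveling salesman} problem (GTSP), also called \emph{errand scheduling}~\cite{Slavik}, we look for a shortest closed walk that meets every group.
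\item In the \emph{group Steiner tree} problem (GST)~\cite{RW}, we look for a shortest tree that meets every group.
\end{itemize}

Slav\'ik~\cite{Slavik} gave a $3q/2$-approximation for GTSP in 1997. Pop, Still, and Kern~\cite{PSK} gave a $2q$-approximation for GMST, and the same ratio is known for GST (see~\cite{PHP}). These algorithms solve a linear program and keep vertices of value at least $1/q$, which loses a factor $q$. They then connect these vertices, which loses a further $3/2$ or $2$.

The first loss is necessary. When the distances are those of a star, the three problems encode vertex cover in $q$-uniform hypergraphs, which is hard to approximate within $q-\varepsilon$~\cite{KR,UG}. To our knowledge, no better lower bound was known for any of them. Two questions have therefore remained open:
\begin{itemize}
\item Can one choose and connect at the same time, and thereby achieve a ratio close to $q$? This looks especially plausible for GMST, where connecting the chosen vertices optimally is easy.
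\item If not, what is the right constant in front of $q$?
\end{itemize}

We answer the first question negatively for all three problems. As for the second, the constant is $2$ for GMST. For GTSP it is at least $4/3$, and at most the integrality gap of the subtour relaxation, which is conjectured to be $4/3$.

\subsection{Our results}

\Cref{tab:results} lists our bounds. Throughout, $q\ge2$ is a fixed integer. The lower bounds use the Unique Games Theorem, which appeared in a recent preprint~\cite{UG}. Independently of that preprint, they hold under Khot's Unique Games Conjecture~\cite{Khot}.

\begin{table}[t]
\centering
\caption{Approximability with groups of size at most $q$. Arbitrarily small constants $\varepsilon$ are omitted. The ratio $3q/2$ can be lowered very slightly using~\cite{KKO}.}
\label{tab:results}
\begin{tabular}{|l|c|c|c|c|l|}
\hline
& \multicolumn{2}{c|}{Previous bounds} & \multicolumn{2}{c|}{New bounds} & \\
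Problem & Lower & Upper & Lower & Upper & Reference\\ \hline
GMST & $q$ & $2q$ & $2q-1$ & & Th.~\ref{thm:gmst}\\
GTSP & $q$ & $3q/2$ & $4q/3$ & & Th.~\ref{thm:gtsp}\\
GTSP, series-parallel & $q$ & $3q/2$ & $4q/3$ & $4q/3$ & Th.~\ref{thm:gtsp}, \ref{thm:sp}\\
GST & $q$ & $2q$ & $8q/7$ & $q\ln4$ & Th.~\ref{thm:gstlower}, \ref{thm:gstupper}\\ \hline
\end{tabular}
\end{table}

All our hard instances consist of many copies of one small gadget. Suppose that some random solution of the gadget visits each terminal with probability $1/q$. We place groups of size at most $q$ across the copies so that two cases are hard to tell apart. In the first, almost every copy can use one outcome of the random solution. In the second, almost every copy must visit \emph{all} of its terminals. The visits within a copy may be correlated in any way we like. In particular, they can share edges, and this is what takes us beyond the factor $q$.

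For tours and trees, this turns every gadget into a lower bound (\Cref{thm:lift}). On graphs of bounded treewidth the method is optimal, in that the best gadgets give the exact approximation threshold (\Cref{thm:tw}).

For GMST we use the groups in a second way. The gadget is a star, and the centers of $q$ copies form a group, so that only one of them is available. In the first case, this is the center that is needed. In the second, almost all centers are needed, and a copy that lacks its center pays twice as much.

\subsection{Related work}

For groups of unbounded size, GST and GTSP admit polylogarithmic approximations~\cite{GKR} and have polylogarithmic lower bounds~\cite{HK}. See~\cite{New1,New2} for very recent progress. Those ratios grow with the instance, and do not determine the threshold for fixed $q$. The special case in which the groups are exactly the edges of $G$ is known as tree cover or tour cover~\cite{KKPS}.

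If the cost of the chosen set is a monotone submodular function, then ratio $q$ is achievable~\cite{IN}. Our results show that this does not extend to the costs of trees and tours.

The hypergraph from which we start is essentially that of Khot and Regev~\cite{KR}, and we analyze it using a theorem of Mossel~\cite{Mossel}. Kumar, Manokaran, Tulsiani, and Vishnoi~\cite{KMTV} showed how to convert integrality gaps into hardness for covering problems with a linear objective. \Cref{thm:lift} follows the same principle, but our gap comes from the objective rather than from the covering constraints. It is closely related to the approximate core of the traveling salesman game~\cite{FFHK}. The gadgets themselves are known integrality gap examples: three parallel paths for tours, and Skutella's graph~\cite{KPT} for trees.

\section{Preliminaries}

\subsection{Notation}\label{sec:notation}

We write $[m]=\{1,\dots,m\}$, and $\OPT$ for the optimum of the instance at hand. The length $c(T)$ of a walk counts edges with multiplicity. For $U\subseteq V$, $\delta(U)$ is the set of edges having exactly one endpoint in $U$. For a vector $x$ and a set $A$, we let $x(A)=\sum_{a\in A}x_a$. A graph is \emph{series-parallel} if it has no $K_4$ minor. The distribution $\mu_p$ on $\{0,1\}^L$ sets each bit to $1$ independently with probability $p$.

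We describe our instances using overlapping groups. The associated \emph{split instance} has a point $(i,v)$ for each $i\in[k]$ and $v\in R_i$. This point belongs only to the $i$-th group and is \emph{located} at $v$. The distance between two points is the distance in $G$ between their locations. The groups of the split instance partition its points, and the triangle inequality holds. If positive distances are desired, one can add a sufficiently small amount to all distances between distinct points.

Splitting preserves the optimum of GTSP. If some group is a singleton $\{r\}$, the same is true of GST once we add the redundant groups $\{r,v\}$ for all $v\in V$. Thus our lower bounds for these two problems also hold when the groups partition a metric space.

\subsection{Groups across many copies}

We start from the following form of the hardness of hypergraph vertex cover. Since we need the structure of the instance, and not only its gap, \Cref{app:hyper} contains a proof. A set \emph{meets} a tuple if it contains one of its entries.

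\begin{lemma}[after Khot and Regev~\cite{KR}]\label{lem:hyper}
Fix a rational $p\in(1/q,1)$ and $\varepsilon\in(0,1)$. There are an integer $L$ and a polynomial-time algorithm that maps a 3SAT formula to a set $W$, with positive rational weights $w$ summing to $1$, and a family $\mathcal E$ of $q$-tuples of elements of $W\times\{0,1\}^L$, such that:
\begin{enumerate}[(a)]
\item If the formula is satisfiable, there are a set $W_0\subseteq W$ with $w(W_0)\le\varepsilon$ and a map $\ell:W\to[L]$ for which $\{(h,z): h\in W_0 \text{ or } z_{\ell(h)}=1\}$ meets every tuple.
\item Otherwise, every set meeting all tuples has measure at least $1-\varepsilon$ under $w\times\mu_p$.
\end{enumerate}
\end{lemma}

The next lemma is the tool behind all our lower bounds. One should think of $S$ as the terminals of a gadget, of $\Omega$ as a list of solutions, and of $J_v$ as the solutions that visit $v$.

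\begin{lemma}\label{lem:copies}
Fix non-empty finite sets $S$ and $\Omega$, a set $J_v\subseteq\Omega$ of size $|\Omega|/q$ for each $v\in S$, and $\varepsilon\in(0,1)$. Given a 3SAT formula, we can compute in polynomial time:
\begin{itemize}
\item a set $K$ of \emph{copies}, with positive rational weights $w$ summing to $1$;
\item a partition of $K$ into \emph{blocks}, each consisting of $|\Omega|$ copies of equal weight;
\item a family of groups, each being a subset of $K\times S$ of size at most $q$.
\end{itemize}
They have the following properties:
\begin{enumerate}[(a)]
\item If the formula is satisfiable, there are a set $K_0\subseteq K$ with $w(K_0)\le\varepsilon$ and a map $\sigma:K\to\Omega$, bijective on each block, such that every group is met by
\[X^*=\{(\kappa,v):\kappa\in K_0\text{ or }\sigma(\kappa)\in J_v\}.\]
\item Otherwise, for every $X\subseteq K\times S$ that meets all groups, the copies $\kappa$ with $\{\kappa\}\times S\subseteq X$ have total weight at least $1-\varepsilon$.
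\end{enumerate}
\end{lemma}
\begin{proof}
Let $N=\lceil2/\varepsilon\rceil$. We pad $\Omega$ to $\Omega'=\Omega\times[N]$ and let $J'_v=\{(\omega,n):\omega\in J_v\text{ or }n=1\}$. Every $J'_v$ has density $p=\frac1q+(1-\frac1q)\frac1N$ in $\Omega'$. Apply \Cref{lem:hyper} with this $p$ and with error $\varepsilon'=\varepsilon/(2|S|)$.

Let $K=W\times(\Omega')^L$, and give the copy $(h,x)$ weight $w(h)/|\Omega'|^L$. To define the blocks, identify $\Omega$ with a cyclic group. An element of $\Omega$ acts on $(h,x)$ by being added to the first component of every $x_i$. The blocks are the orbits of this action, and each consists of $|\Omega|$ copies of equal weight.

For $v\in S$, let $\phi_v(h,x)=(h,z)$, where $z_i=1$ if and only if $x_i\in J'_v$. The map $\phi_v$ sends the weights of $K$ to the measure $w\times\mu_p$. For each $v\in S$ and all $\kappa_1,\dots,\kappa_q\in K$ such that $(\phi_v(\kappa_1),\dots,\phi_v(\kappa_q))\in\mathcal E$, we create the group $\{(\kappa_1,v),\dots,(\kappa_q,v)\}$. There are at most $|S|\,|K|^q$ groups.

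To prove (a), take $W_0$ and $\ell$ from \Cref{lem:hyper}. Given $\kappa=(h,x)$, write $x_{\ell(h)}=(\omega,n)$. Set $\sigma(\kappa)=\omega$, and put $\kappa$ in $K_0$ if $h\in W_0$ or $n=1$. Then $\sigma$ is bijective on each block, and $w(K_0)\le\varepsilon'+1/N\le\varepsilon$. Moreover, $(\kappa,v)\in X^*$ exactly when $\phi_v(\kappa)$ belongs to the set in \Cref{lem:hyper}(a). Hence $X^*$ meets every group.

To prove (b), let $U_v=\{\kappa:(\kappa,v)\notin X\}$. If $\phi_v(U_v)$ contained all entries of a tuple of $\mathcal E$, then choosing their preimages in $U_v$ would give a group that $X$ misses. So the complement of $\phi_v(U_v)$ meets all tuples, and
\[w(U_v)\le(w\times\mu_p)(\phi_v(U_v))\le\varepsilon'.\]
A union bound over $v\in S$ completes the proof.
\end{proof}

\section{Generalized minimum spanning trees}

In this section we prove the lower bound of $2q-1$. Fix a large integer $m$, and apply \Cref{lem:copies} with $S=[m]$, $\Omega=[q]$, and $J_v=\{1\}$ for all $v$.

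We build a tree with root $r$. For each copy $\kappa$, it has a \emph{center} $s_\kappa$ adjacent to $r$, and $m$ \emph{leaves} $(\kappa,v)$ adjacent to $s_\kappa$. These $m+1$ edges all have length $w(\kappa)$. There are three kinds of groups: the singleton $\{r\}$, the groups of leaves provided by \Cref{lem:copies}, and, for each block, the set of its $q$ centers. Our instance of GMST is the associated split instance.

Points with the same location are at distance zero. Therefore, the cost of a choice of points is the length of a minimum spanning tree on the set $Y$ of their locations, with respect to the distances in our tree. Every feasible $Y$ consists of $r$, exactly one center from each block, and a set of leaves meeting all groups of leaves. In particular, the copies whose center is in $Y$ have total weight exactly $1/q$.

Suppose that the formula is satisfiable. In each block we choose the center $s_\kappa$ with $\sigma(\kappa)=1$, and in each group of leaves we choose a member of $X^*$. We join the chosen centers to $r$, and each chosen leaf to its own center whenever that center is chosen. This costs at most $(m+1)/q$. All other chosen leaves belong to copies in $K_0$, and we join them directly to $r$. Hence
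\begin{equation}\label{eq:yes}
\OPT\le\frac{m+1}{q}+2m\varepsilon.
\end{equation}

Suppose now that the formula is unsatisfiable. Consider any feasible $Y$ and any spanning tree on $Y$, rooted at $r$, and charge each leaf in $Y$ for the edge to its parent. The leaf $(\kappa,v)$ is at distance $w(\kappa)$ from $s_\kappa$, and at distance at least $2w(\kappa)$ from every other location. Let $K_1$ be the set of copies having all their leaves in $Y$. \Cref{lem:copies}(b) gives $w(K_1)\ge1-\varepsilon$, so the spanning tree has length at least
\begin{equation}\label{eq:no}
\sum_{\kappa\in K_1}2m\,w(\kappa)-\sum_{\kappa:\,s_\kappa\in Y}m\,w(\kappa)\ \ge\ m\Big(2-2\varepsilon-\frac1q\Big).
\end{equation}

As $m\to\infty$ and $\varepsilon\to0$, the ratio between \eqref{eq:no} and \eqref{eq:yes} tends to $2q-1$. This establishes our first result.

\begin{theorem}\label{thm:gmst}
For all $q\ge2$ and $\varepsilon>0$, it is \NP-hard to approximate GMST with groups of size at most $q$ within $2q-1-\varepsilon$, even when the distances are induced by a tree.
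\end{theorem}

\section{From gadgets to thresholds}

We now treat GTSP and GST together. In a graph with a root $r$, a \emph{solution} is a closed walk through $r$ in the case of GTSP, and a tree containing $r$ in the case of GST. In both cases, $r$ alone is a solution of length zero.

A \emph{gadget} $\Gamma$ is a connected graph with edge lengths, a root $r$, and a set $S$ of \emph{terminals} different from $r$. Let $\opt(\Gamma)$ be the least length of a solution that visits all terminals. Let $\fr_q(\Gamma)$ be the least expected length of a random solution that visits each terminal with probability at least $1/q$. If $\opt(\Gamma)>0$, then some terminal is at positive distance from $r$, and hence $\fr_q(\Gamma)>0$. In this case we define the \emph{gap} of $\Gamma$ as
\[\beta_q(\Gamma)=\opt(\Gamma)/\fr_q(\Gamma).\]

\subsection{A lower bound from every gadget}

Fix a gadget $\Gamma$ with $\opt(\Gamma)>0$. The value $\fr_q(\Gamma)$ is the optimum of a finite rational linear program, since it suffices to consider one shortest solution for each subset of $S$. It is therefore attained by the uniform distribution on some list $(T_\omega)_{\omega\in\Omega}$ of solutions, possibly with repetitions. We may assume that $q$ divides $|\Omega|$. For each terminal $v$, let $J_v$ consist of exactly $|\Omega|/q$ indices $\omega$ for which $T_\omega$ visits $v$.

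Apply \Cref{lem:copies}. For each $\kappa\in K$, take a copy of $\Gamma$ with its lengths multiplied by $w(\kappa)$, and identify all the roots into a single vertex $r$. The groups are those of the lemma, together with $\{r\}$.

If the formula is satisfiable, we use $T_{\sigma(\kappa)}$ in each copy $\kappa\notin K_0$, and a shortest solution visiting all terminals in each copy of $K_0$. Their union is a solution that visits $X^*$, and so it meets every group. Since $\sigma$ is bijective on blocks, $\sigma(\kappa)$ is uniform in $\Omega$ when $\kappa$ is drawn according to $w$. Thus
\[\OPT\le\fr_q(\Gamma)+\varepsilon\cdot\opt(\Gamma).\]

If the formula is unsatisfiable, every feasible solution visits all terminals in a set of copies of weight at least $1-\varepsilon$. The copies share only $r$, so the part of a solution inside a copy is itself a solution for that copy. Thus
\[\OPT\ge(1-\varepsilon)\,\opt(\Gamma).\]
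Taking $\varepsilon$ small enough, we obtain:

\begin{theorem}\label{thm:lift}
Let $\Gamma$ be a gadget for GTSP or GST with $\opt(\Gamma)>0$. For all $q\ge2$ and $\varepsilon>0$, it is \NP-hard to approximate the optimum of that problem with groups of size at most $q$ within $\beta_q(\Gamma)-\varepsilon$. This holds even on graphs made of scaled copies of $\Gamma$ that share their root.
\end{theorem}

\subsection{A matching algorithm for bounded treewidth}

Fix $t\ge1$, and let $\beta_{q,t}$ be the supremum of the gaps of all gadgets of treewidth at most $t$. Gluing graphs at one vertex does not increase the treewidth, so \Cref{thm:lift} rules out every ratio below $\beta_{q,t}$ on this class. We now achieve the ratio $\beta_{q,t}$.

Guess a vertex $r$ of an optimal solution, and consider the following program, where $T$ ranges over the solutions that use each edge at most twice:
\[
\min\Big\{\sum_T c(T)\lambda_T\ :\ \sum_T\lambda_T=1,\quad \sum_T|V(T)\cap R_i|\,\lambda_T\ge1\ \ \forall i,\quad\lambda\ge0\Big\}.
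\]
Its value is at most $\OPT$. Separation for its dual amounts to minimizing $c(T)-\pi(V(T))$ for given vertex prizes $\pi\ge0$. This is the prize-collecting tour or tree problem, which dynamic programming solves exactly on graphs of bounded treewidth~\cite{PC}. Hence the ellipsoid method~\cite{GLS} finds an optimal $\lambda$ in polynomial time.

Let $S$ consist of the vertices other than $r$ that $\lambda$ visits with probability at least $1/q$. Then $S\cup\{r\}$ meets every group, and $\Gamma=(G,r,S)$ is a gadget with $\fr_q(\Gamma)\le\OPT$. The same dynamic program computes a shortest solution visiting $S$, whose length is $\opt(\Gamma)\le\beta_{q,t}\OPT$.

\begin{theorem}\label{thm:tw}
Fix $q\ge2$, $t\ge1$, and one of the problems GTSP and GST. On graphs of treewidth at most $t$ with groups of size at most $q$, the problem has a polynomial-time $\beta_{q,t}$-approximation, and achieving any smaller constant ratio is \NP-hard.
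\end{theorem}

\section{Generalized traveling salesman tours}

\subsection{A lower bound of \texorpdfstring{$4q/3$}{4q/3}}

Let $\Gamma$ consist of two vertices $r$ and $r'$ joined by three internally disjoint paths, each with $m\ge1$ inner vertices. All edges have length $1$, and all vertices except $r$ are terminals.

Any two of the paths form a cycle through $r$ of length $2(m+1)$. Choose each of these three cycles with probability $1/(2q)$, and otherwise stay at $r$. This is possible because $q\ge2$. Every terminal lies on at least two cycles, so $\fr_q(\Gamma)\le3(m+1)/q$.

Now consider a closed walk that visits all vertices. Since it has even degree everywhere, the multiplicities of the edges along each path have the same parity. A path with odd multiplicities contributes at least $m+1$ to the length. On a path with even multiplicities at most one edge is unused, as two unused edges would separate a terminal from $r$. Such a path contributes at least $2m\ge m+1$. The three paths cannot all be odd, because the degree of $r$ is even. Hence $\opt(\Gamma)\ge2m+2(m+1)$, and
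\[\beta_q(\Gamma)\ge q\cdot\frac{4m+2}{3m+3}.\]
Copies of $\Gamma$ that share their root form a series-parallel graph. For large $m$, \Cref{thm:lift} gives the following.

\begin{theorem}\label{thm:gtsp}
For all $q\ge2$ and $\varepsilon>0$, it is \NP-hard to approximate the optimum of GTSP with groups of size at most $q$ within $4q/3-\varepsilon$, even on series-parallel graphs.
\end{theorem}

\subsection{A matching algorithm for series-parallel graphs}

We begin with the threshold rounding of~\cite{Slavik}. Guess a vertex $r$ of an optimal tour, and minimize $\sum_e c(e)x_e$ over $x\ge0$ and $y\in[0,1]^V$ subject to
\begin{equation}\label{eq:lp}
y(R_i)\ge1\quad\forall i\in[k],\qquad\qquad x(\delta(U))\ge2y_v\quad\forall\, v\in U\subseteq V\setminus\{r\}.
\end{equation}
This relaxation can be solved in polynomial time, and its value is at most $\OPT$. The set $S=\{r\}\cup\{v:y_v\ge1/q\}$ meets every group, and $qx$ has value at least $2$ on every cut that separates two vertices of $S$. If $S=\{r\}$, we are done.

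Otherwise we use a theorem of Ba\"iou and Mahjoub~\cite{BM}. It states that, in a series-parallel multigraph, the constraints $0\le x'\le1$ and $x'(\delta(U))\ge2$, for all $U$ separating $S$, define an integral polytope. Replace each edge $e$ by two parallel edges, each of value $\min\{qx_e/2,1\}$. The resulting vector belongs to this polytope. By computing an optimal vertex, we find a subgraph of length at most $q\cdot\OPT$ in which all of $S$ lies in one $2$-edge-connected component $F$.

Let $O$ be the set of vertices of odd degree in $F$. A cut of $F$ having an odd number of vertices of $O$ on each side contains an odd number of edges, and hence at least three. By the description of the $O$-join polyhedron due to Edmonds and Johnson~\cite{EJ}, the all-$\frac13$ vector on $F$ dominates a convex combination of $O$-joins. A shortest $O$-join thus has length at most $c(F)/3$. Adding it to $F$ yields a connected Eulerian multigraph that spans $S$.

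\begin{theorem}\label{thm:sp}
On series-parallel graphs, GTSP with groups of size at most $q$ has a polynomial-time $4q/3$-approximation.
\end{theorem}

\subparagraph*{General graphs.}
Let $\rho$ be the integrality gap of the subtour relaxation for metric TSP. By the parsimonious property~\cite{GB}, the value of that relaxation on $S$ is at most the cost of $qx$. Therefore the least value of \eqref{eq:lp} over all roots $r$ lies between $\OPT/(q\rho)$ and $\OPT$. Together with \Cref{thm:gtsp}, this gives:

\begin{corollary}
If $\rho=4/3$, then on general graphs the optimum of GTSP with groups of size at most $q$ can be estimated within $4q/3$ in polynomial time, and estimating it within any smaller constant is \NP-hard.
\end{corollary}

\section{Group Steiner trees}

\subsection{A lower bound of \texorpdfstring{$8q/7$}{8q/7}}

Let $\Gamma$ be Skutella's graph~\cite{KPT}. Besides the root $r$, it has a vertex $s_a$ and a terminal $v_a$ for each non-zero $a\in\mathbb F_2^3$. Each $s_a$ is adjacent to $r$ and to the four terminals $v_b$ with $a\cdot b=1$. All edges have length $1$.

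The edges incident to $s_a$ form a solution of length $5$, and every terminal belongs to four of these seven solutions. Choosing each with probability $1/(4q)$, and $r$ alone otherwise, shows that $\fr_q(\Gamma)\le35/(4q)$.

For any two vectors of $\mathbb F_2^3$, some non-zero vector is orthogonal to both. A tree spanning $r$ and the terminals must then use at least three vertices $s_a$. It has at least $11$ vertices, so $\opt(\Gamma)\ge10$ and $\beta_q(\Gamma)\ge8q/7$. By \Cref{thm:lift}:

\begin{theorem}\label{thm:gstlower}
For all $q\ge2$ and $\varepsilon>0$, it is \NP-hard to approximate GST with groups of size at most $q$ within $8q/7-\varepsilon$.
\end{theorem}

\subsection{An algorithm with ratio \texorpdfstring{$q\ln4+\varepsilon$}{q ln 4 + epsilon}}

We combine threshold rounding with the \emph{directed component relaxation} of the Steiner tree problem~\cite{PV,BGRS}. This relaxation depends on the set of terminals, which we learn only after rounding. We resolve the circularity by rounding inside the ellipsoid method.

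Guess a vertex $r$ of an optimal tree $T^*$. Given $Z\subseteq V\setminus\{r\}$, a \emph{component} is a pair $(Q,u)$ with $u\in Q\subseteq Z\cup\{r\}$. Its cost $c(Q)$ is the length of a shortest tree of $G$ containing $Q$. It \emph{leaves} a set $U$ if $Q\cap U\ne\emptyset$ and $u\notin U$. The relaxation asks for a cheapest non-negative weighting of the components such that weight at least $1$ leaves each non-empty $U\subseteq Z$. We need two known facts, for any fixed $\varepsilon>0$.
\begin{enumerate}[(i)]
\item One can compute in polynomial time a tree containing $Z\cup\{r\}$ whose length is at most $\ln4+\varepsilon$ times the value of the relaxation. This is proved by Goemans, Olver, Rothvo\ss, and Zenklusen~\cite{GORZ} for an equivalent undirected relaxation.
\item There is a constant $s$ such that, for every tree $T$ and $A\subseteq V(T)$, some connected hypergraph on $A$ has hyperedges $Q$ of size at most $s$ and satisfies $\sum_Qc(Q)\le(1+\varepsilon)c(T)$. This is due to Borchers and Du~\cite{BD}.
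\end{enumerate}

For $y\in[0,1]^V$, let $\Phi_Z(y)$ be the least cost of a weighting of the components with $|Q|\le s$ such that weight at least $y_v$ leaves $U$ whenever $v\in U\subseteq Z$. These are flow constraints, so $\Phi_Z(y)$ is the value of a linear program of polynomial size~\cite{BGRS}, in which $y$ appears only on the right-hand side. From a basic optimal dual solution we obtain a vector $\alpha$ with $\alpha\cdot y=\Phi_Z(y)$ and $\alpha\cdot y'\le\Phi_Z(y')$ for all $y'\in[0,1]^V$. The encoding length of $\alpha$ is polynomial in that of the instance, regardless of $y$.

Let $y^*$ be the indicator vector of $V(T^*)$. We claim that $\Phi_Z(y^*)\le(1+\varepsilon)\OPT$ for \emph{every} $Z$. Apply (ii) to $T^*$ and $A=(Z\cap V(T^*))\cup\{r\}$. Order the hyperedges so that each $Q$ contains a vertex $u$ that either equals $r$ or lies in an earlier hyperedge, and give $(Q,u)$ weight $1$. If $U\subseteq Z$ meets $A$, then the first component that meets $U$ leaves it. The claim follows.

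Guess $B$ with $(1+\varepsilon)\OPT\le B\le(1+\varepsilon)^2\OPT$. The polytope
\[P=\{y\in[0,1]^V:\ y(R_i)\ge1\ \ \forall i,\quad\Phi_Z(y)\le B\ \ \forall Z\}\]
contains $y^*$. We run the ellipsoid method~\cite{GLS} on $P$ with the following oracle. Given $y$, it first checks the bounds and the group constraints, and returns a violated one if there is any. Otherwise it sets $Z=\{v\ne r:y_v\ge1/q\}$. If $\Phi_Z(y)>B$, it returns the inequality $\alpha\cdot y'\le B$, which is valid for $P$ and violated by $y$. If $\Phi_Z(y)\le B$, we stop.

The returned inequalities can never certify that $P$ is empty, so we stop after polynomially many steps. At that point $Z\cup\{r\}$ meets every group. Moreover, $q$ times a weighting attaining $\Phi_Z(y)$ is feasible for the directed component relaxation on $Z$. By (i), we find a feasible tree of length at most $(\ln4+\varepsilon)qB$. Rescaling $\varepsilon$ proves the following.

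\begin{theorem}\label{thm:gstupper}
For every fixed $q$ and $\varepsilon>0$, GST with groups of size at most $q$ has a polynomial-time $(q\ln4+\varepsilon)$-approximation.
\end{theorem}

The variant of GMST that asks for at least one vertex per group is a special case of GST, and $q\ln4<2q-1$ for all $q\ge2$. By \Cref{thm:gmst,thm:gstupper}, this variant admits a strictly better ratio than GMST, unless $\mathsf P=\NP$.

\section{Conclusions}

Our bounds leave three gaps. The threshold of GMST lies between $2q-1$ and $2q$, and we expect the lower end to be the truth. For GTSP on general graphs, the tightness of $4q/3$ is conditional on the $4/3$ conjecture. For GST, the constant in front of $q$ lies between $8/7$ and $\ln4$. Is there a gadget with a larger gap than Skutella's graph? Finally, our lower bound of $8/3$ for groups of size two does not apply to tour cover, where every edge must be a group. Is that problem also harder to approximate than vertex cover?

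\appendix

\section{The hard hypergraph}\label{app:hyper}

This appendix proves \Cref{lem:hyper}. We first state the two external results that we need.

\subsection{Unique games and influences}

A \emph{unique game} is a bipartite graph with sides $A$ and $B$, together with a permutation $\pi_e$ of $[L]$ for each edge $e$. A labeling $\ell:A\cup B\to[L]$ \emph{satisfies} $e=(a,b)$ if $\ell(b)=\pi_e(\ell(a))$. The \emph{value} of the game is the largest fraction of edges that a labeling can satisfy.

\begin{theorem}[{\cite[Theorem~1.1]{UG}}]\label{thm:ug}
For every $\eta\in(0,1/2)$ there are an integer $L$ and a deterministic polynomial-time reduction from 3SAT to unique games with $L$ labels. It maps satisfiable formulas to games of value at least $1-\eta$, and unsatisfiable ones to games of value at most $\eta$.
\end{theorem}

Let $p$ and $\varepsilon$ be as in \Cref{lem:hyper}, and set $p_0=(p+1/q)/2$. Unless stated otherwise, expectations of functions on $\{0,1\}^L$ are taken under $\mu_{p_0}$. We denote by $\hat g(U)$, for $U\subseteq[L]$, the coefficients of $g$ in the orthonormal Fourier basis of $\mu_{p_0}$. The \emph{influence} of coordinate $i$ is $\Inf_i(g)=\sum_{U\ni i}\hat g(U)^2$. It is convex in $g$, and it is at most $1$ if $g$ takes values in $[0,1]$.

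\begin{lemma}[{consequence of \cite[Theorem~1.14]{Mossel}}]\label{lem:mossel}
There is $\tau=\tau(q,p,\varepsilon)\in(0,1)$ with the following property, for every $L$. If $g:\{0,1\}^L\to[0,1]$ has $\E g\ge\varepsilon/2$ and all its influences are at most $\tau$, then there are strings $x^1,\dots,x^q$, with $g(x^j)>0$ for all $j$, whose bitwise OR is the all-ones string.
\end{lemma}
\begin{proof}
Sample a vector of $\{0,1\}^q$ by picking a uniformly random unit vector and then turning each zero into a one independently, with the probability that makes all marginals equal to $p_0$. The support of this distribution consists of all non-zero vectors. For any split of the $q$ positions into two non-empty parts, the bipartite graph defined by the support is connected. Hence the maximal correlation between the two parts is less than $1$.

Draw $x^1,\dots,x^q$ by sampling each of their $L$ columns independently from this distribution. Mossel's theorem states that, for every $\xi>0$, if $\tau$ is small enough then $\E\prod_jg(x^j)\ge\gamma-\xi$. Here $\gamma$ is a Gaussian quadrant probability, iterated $q-1$ times, that depends only on the above correlations and on $\E g$. It is increasing in $\E g$, and it is positive when $\E g>0$ and the correlations are less than $1$. Choosing $\xi$ below its value at $\E g=\varepsilon/2$ makes the expectation positive, which gives the required strings.
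\end{proof}

\subsection{The reduction}

Define $\theta\in(0,1)$ by $p=p_0+(1-p_0)\theta$. Let $M=2/(\theta\tau)$, choose an integer $D>8M/(\varepsilon\tau)$, and then choose $0<\eta<\varepsilon\tau/(8D^2)$. Apply \Cref{thm:ug} with this $\eta$.

Let $W$ be the set of sequences $h=(e_1,\dots,e_D)$ of edges having a common endpoint $b\in B$. The weight $w(h)$ is the probability of obtaining $h$ by choosing $b$ proportionally to its degree, and then $D$ independent uniform edges incident to $b$. In this experiment, each $e_j$ is a uniform edge of the game.

A tuple $((h_1,z^1),\dots,(h_q,z^q))$ belongs to $\mathcal E$ if there are a vertex $a\in A$ and, for each $j$, an edge $e'_j$ of $h_j$ incident to $a$, such that
\begin{equation}\label{eq:tuple}
\text{for every }i\in[L]\text{ there is }j\in[q]\text{ with }z^j_{\pi_{e'_j}(i)}=1.
\end{equation}
Since $q$, $D$, and $L$ are constants, the construction takes polynomial time.

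\subparagraph*{Satisfiable formulas.}
Let $\ell$ satisfy at least a $1-\eta$ fraction of the edges. Let $W_0$ consist of the sequences containing an unsatisfied edge, so that $w(W_0)\le D\eta\le\varepsilon$. Define $\ell(h)$ as the label of the common endpoint of $h$ in $B$. Consider a tuple in which no $h_j$ lies in $W_0$. Then $\pi_{e'_j}(\ell(a))=\ell(h_j)$ for all $j$. Taking $i=\ell(a)$ in \eqref{eq:tuple} gives some $j$ with $z^j_{\ell(h_j)}=1$. This proves part~(a).

\subparagraph*{Unsatisfiable formulas.}
Suppose that part~(b) fails. Then some $I\subseteq W\times\{0,1\}^L$ of measure greater than $\varepsilon$ contains no whole tuple of $\mathcal E$. Let $f_h(z)$ be the indicator of $(h,z)\in I$. Define
\[f_{h,u}(x)=f_h(x\vee u),\qquad F_h=\E_{u\sim\mu_\theta}\,f_{h,u}.\]
If $x\sim\mu_{p_0}$ and $u\sim\mu_\theta$, then $x\vee u\sim\mu_p$. Therefore $\E_h\E F_h>\varepsilon$.

We first bound the number of influential coordinates of $F_h$. The coefficient $\hat f_{h,u}(U)$ vanishes unless $u$ is zero on $U$, which happens with probability $(1-\theta)^{|U|}$. The Cauchy--Schwarz inequality gives $\hat F_h(U)^2\le(1-\theta)^{|U|}\,\E_u\hat f_{h,u}(U)^2$. Since $n(1-\theta)^n\le1/\theta$ for all $n\ge0$, Parseval's identity yields
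\[\sum_i\Inf_i(F_h)=\sum_U|U|\,\hat F_h(U)^2\le\frac1\theta.\]
Thus the list $\Lambda(h)=\{i:\Inf_i(F_h)\ge\tau/2\}$ has at most $M$ elements.

Now draw $h$ according to $w$, let $e$ be the edge at a uniformly random position of $h$, and let $a$ be the endpoint of $e$ in $A$. For a string $x$, define $\pi_ex$ by $(\pi_ex)_{\pi_e(i)}=x_i$, and set
\[g_a(x)=\E\big[F_h(\pi_ex)\mid a\big].\]
Call $a$ \emph{dense} if $\E g_a\ge\varepsilon/2$. Since $\E_a\E g_a>\varepsilon$, the vertex $a$ is dense with probability at least $\varepsilon/2$.

Every dense $a$ has a coordinate $i_a$ with $\Inf_{i_a}(g_a)>\tau$. Otherwise, take $x^1,\dots,x^q$ from \Cref{lem:mossel}. As $g_a(x^j)>0$, there are a sequence $h_j$, an edge $e'_j$ of $h_j$ incident to $a$, and a string $u^j$, such that $(h_j,\pi_{e'_j}x^j\vee u^j)\in I$. These $q$ elements satisfy \eqref{eq:tuple}, contrary to the choice of $I$.

Choose $i_a$ arbitrarily for the other vertices of $A$, and call $\pi_e(i_a)$ the \emph{proposal} of the edge $e=(a,b)$. For dense $a$, convexity gives $\E[\Inf_{\pi_e(i_a)}(F_h)\mid a]>\tau$. Conditioned on such an $a$, the proposal of $e$ therefore lies in $\Lambda(h)$ with probability at least $\tau/2$. Altogether,
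\begin{equation}\label{eq:lower}
\Pr[\text{the proposal of }e\text{ lies in }\Lambda(h)]\ge\varepsilon\tau/4.
\end{equation}

Finally, we bound the same probability from above. Let $P_b$ be the distribution of the proposal of a uniform edge incident to $b$. Labeling each $a$ by $i_a$, and each $b$ by its most likely proposal, shows that $\E_b\max_iP_b(i)\le\eta$. Two given positions of $h$ thus carry the same proposal with probability $\E_b\sum_iP_b(i)^2\le\eta$. Except with probability $D^2\eta$, all $D$ proposals are distinct, and then at most $M$ of them lie in $\Lambda(h)$. The probability in \eqref{eq:lower} is therefore at most $M/D+D^2\eta<\varepsilon\tau/4$. This contradiction proves part~(b), and with it \Cref{lem:hyper}.

\end{document}
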